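\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathsf{H}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\lc}{{\subset}}
\newcommand{\rc}{{\supset}}
\newcommand{\Av}{\mathrm{Av}}

\begin{document}

\title[Parity and minimality]{Parity and minimality for positive bases\\ of the symmetric group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kazhdan--Lusztig basis is the least positive basis of $\mathbb{R}S_n$ among those whose Kazhdan--Lusztig expansion respects the parity of length. This solves the optimization problem of Goertzen and Williamson within that class, in every rank. Without the parity condition, we show that the Kazhdan--Lusztig basis is always minimal, but that no least positive basis exists for any $n\geq 12$.
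\end{abstract}

\maketitle

\section{Introduction}

The values at $1$ of Kazhdan--Lusztig polynomials are composition multiplicities of Verma modules and dimensions of intersection cohomology stalks. They are the coefficients of a basis $(C_w)$ of the group algebra $\mathbb{R}S_n$. The definition of this basis \cite{KL} rests on a duality and a degree bound, and neither survives when the parameter is set to $1$. It is therefore natural to ask whether $(C_w)$ is singled out by an extremal property. In this paper we show that the answer depends on parity.

The smallest singular example suggests what to expect. The sum of all permutations below $3412$ in Bruhat order is not $C_{3412}$; one must add $1+s_2$. As explained in \cite{Pyl}, this is the smallest correction that removes a negative term from the product with $1+s_1$. Goertzen and Williamson \cite[Question 2.7 and Problem 3.1]{GW} proposed to recover $(C_w)$ by minimizing the sum of all coefficients over bases with nonnegative structure constants.

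Pylyavskyy \cite{Pyl} studied the larger class of \emph{positive bases}, for which only multiplication by the elements $1+s_i$ need be nonnegative. He proved that $(C_w)$ is the only positive basis with bipartite $W$-graphs, and he classified positive bases by computer for $n\leq 8$. Write $\mathcal{A}\geq\mathcal{A}'$ if each element of $\mathcal{A}$ is a nonnegative combination of elements of $\mathcal{A}'$. His minimality conjecture \cite[Conjecture 7.3]{Pyl} asserts that $(C_w)$ is the least positive basis in this order.

Call a basis $(A_w)$ \emph{even} if $A_w$ involves only those $C_u$ with $\ell(u)\equiv\ell(w)$ modulo $2$. For every even positive basis, we prove that
\[
A_w\ \in\ C_w+\sum_{u\neq w}\mathbb{R}_{\geq0}\,C_u
\]
(Theorem~\ref{thm:even}). Within this class, the optimization problem and the monotonicity conjecture \cite[Conjecture 7.1]{Pyl} are thereby settled for all $n$. We deduce that no positive basis, even or not, lies strictly below $(C_w)$ (Theorem~\ref{thm:minimal}). On the other hand, for each $n\geq12$ we construct an integral positive basis that is incomparable with $(C_w)$ (Theorem~\ref{thm:noleast}). In these ranks the parity hypothesis cannot be dropped, and no other basis can take the place of $(C_w)$ in the minimality conjecture. We do not settle the optimization problem or the monotonicity conjecture for bases that are not even.

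Section~\ref{sec:prelim} collects background on positive bases and on $\mathfrak{sl}_3$ webs. Section~\ref{sec:even} treats even bases by moving pairs of permutations along dual equivalences. Section~\ref{sec:lift} turns cones of webs into positive bases, and Section~\ref{sec:ladders} applies this to an explicit family. One degree estimate is deferred to Appendix~\ref{app:degree}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kazhdan--Lusztig basis}

Write $D_L(w)$ and $D_R(w)$ for the left and right descent sets of $w\in S_n$. Let $\mathcal{H}_n$ be the Hecke algebra over $\mathbb{Z}[v^{\pm1}]$, and let $c_w$ be the element denoted $C'_w$ in \cite{KL}. Put $[2]=v+v^{-1}$ and $[3]=v^2+1+v^{-2}$. For a simple transposition $s$,
\begin{equation}\label{eq:mult}
c_sc_w=\begin{cases}[2]\,c_w&\text{if }sw<w,\\
c_{sw}+\sum_{z<w,\ sz<z}\mu(z,w)\,c_z&\text{if }sw>w,\end{cases}
\end{equation}
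and similarly on the right. Here $\mu(z,w)$ is a nonnegative integer that vanishes unless $\ell(w)-\ell(z)$ is odd. All structure constants of $(c_w)$ lie in $\mathbb{N}[v^{\pm1}]$; see \cite{EW}. For $x\times y\in S_a\times S_b$ we have $c_{x\times y}=c_x\otimes c_y$. At $v=1$ we write $C_w$ for $c_w$, and $b_i$ for $C_{s_i}=1+s_i$. The coefficient of a basis vector $e$ in $h$ is denoted $[e]h$.

For adjacent simple transpositions $s,t$, the \emph{left star operation} $w\mapsto w^*$ is defined on those $w$ for which $D_L(w)$ contains exactly one of $s,t$. It sends $w$ to the one of $sw,tw$ that has the same property. These involutions are the elementary dual equivalences. Right star operations are defined in the same way.

\begin{proposition}[\cite{Vog}; see also {\cite[Lemma 3.5]{Pyl}}]\label{prop:vogan}
If $u\neq w$, then some sequence of star operations, possibly empty, is defined on both $u$ and $w$ and carries them to permutations with different left descent sets or different right descent sets.
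\end{proposition}

\subsection{Positive bases}

\begin{definition}[\cite{Pyl}]
A basis $\mathcal{A}=(A_w)$ of $\mathbb{R}S_n$ is \emph{positive} if the following hold.
\begin{itemize}
\item[(U)] $A_w=w+\sum_{\ell(x)<\ell(w)}a_{x,w}\,x$.
\item[(C)] $a_{sw,w}\geq1$ whenever $sw<w$, and $a_{ws,w}\geq1$ whenever $ws<w$.
\item[(G)] Left and right multiplication by each $b_i$ have nonnegative matrices in $\mathcal{A}$.
\end{itemize}
\end{definition}

The basis $\mathcal{C}=(C_w)$ is positive. The \emph{transition matrix} of $\mathcal{A}$ is given by $X_{u,w}=[C_u]A_w$. It is unitriangular with respect to length.

\begin{proposition}[{\cite[Lemmas 2.1 and 3.8]{Pyl}}]\label{prop:pyl}
Let $\mathcal{A}$ be positive, with transition matrix $X$.
\begin{enumerate}
\item The $A_w$ with $s\in D_L(w)$ form a basis of the subspace fixed by left multiplication by $s$, and similarly on the right.
\item If $u$ and $w$ lie in the domain of a star operation, then $X_{u^*,w^*}=X_{u,w}$.
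\end{enumerate}
\end{proposition}

By (1), if the $(u,w)$ entry of $X$ or of $X^{-1}$ is nonzero, then
\begin{equation}\label{eq:nested}
D_L(u)\supseteq D_L(w)\quad\text{and}\quad D_R(u)\supseteq D_R(w).
\end{equation}

\subsection{Webs}

A \emph{web} is an oriented plane graph in a rectangle, taken up to isotopy, with free ends on the top and bottom sides, whose vertices are trivalent sources and sinks. Closed loops are allowed. We write $|\Gamma|$ for the number of trivalent vertices of $\Gamma$, and $\Gamma\Gamma'$ for $\Gamma$ stacked above $\Gamma'$. There are three relations.
\begin{itemize}
\item A loop may be erased at the cost of a factor $[3]$.
\item A bigon may be replaced by a strand at the cost of a factor $[2]$.
\item A square face is the sum of its two \emph{resolutions}, each of which erases the square and joins its four outer edges in adjacent pairs.
\end{itemize}
A web is \emph{non-elliptic} if no relation applies to it. Kuperberg \cite{Kup} proved that the non-elliptic webs with a given boundary form a basis. Each web expands in this basis with coefficients that are sums of products of $[2]$ and $[3]$, and no term has more vertices than the original web.

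An \emph{$n$-web} has $n$ ends on each side, all oriented upward. Let $\Av_n\subseteq S_n$ be the set of permutations with no decreasing subsequence of length four. We need the following form of quantum Schur--Weyl duality; see \cite{Kup,PylWeb} for the quotient and \cite{Geck} for its kernel.

\begin{proposition}
Send $c_{s_i}$ to the $n$-web in which strands $i,i+1$ enter a sink and leave from an adjacent source. Over $\mathbb{Q}(v)$, this defines a surjection $h\mapsto\bar h$ from $\mathcal{H}_n$ to the algebra of $n$-webs. Its kernel is spanned by the $c_w$ with $w\notin\Av_n$.
\end{proposition}

\section{Even bases}\label{sec:even}

\subsection{The least even basis}

A matrix indexed by $S_n$ is \emph{even} if its $(u,w)$ entry vanishes whenever $\ell(w)-\ell(u)$ is odd, and \emph{odd} if that entry vanishes whenever $\ell(w)-\ell(u)$ is even. This is a $\mathbb{Z}/2$-grading of the matrix algebra. A basis is even when its transition matrix is.

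\begin{theorem}\label{thm:even}
Every even positive basis $\mathcal{A}$ of $\mathbb{R}S_n$ satisfies $\mathcal{A}\geq\mathcal{C}$.
\end{theorem}

Star operations do not preserve differences of length, so we induct on a different quantity. A \emph{chain} from $u$ to $w$ is a sequence of distinct permutations $u=x_0,\ldots,x_m=w$ with every $X_{x_{i-1},x_i}\neq0$. Lengths increase strictly along a chain. If a chain exists, let $h(u,w)$ be the largest possible $m$.

\begin{lemma}\label{lem:height}
Suppose there is a chain from $u$ to $w$, and that both lie in the domain of a star operation. Then there is a chain from $u^*$ to $w^*$, and $h(u^*,w^*)=h(u,w)$.
\end{lemma}

\begin{proof}
Say the operation is on the left, for $s,t$. By \eqref{eq:nested}, each term of a chain satisfies $D_L(u)\supseteq D_L(x_i)\supseteq D_L(w)$. The outer two sets each contain exactly one of $s,t$, so $x_i$ is in the domain. By Proposition~\ref{prop:pyl}(2), the $x_i^*$ form a chain. Since the operation is an involution, the two maxima agree.
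\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We show that $X_{u,w}\geq0$ for each pair joined by a chain, by induction on $h(u,w)$. If $u=w$, the entry is $1$. Otherwise, Propositions~\ref{prop:vogan} and~\ref{prop:pyl} and Lemma~\ref{lem:height} let us assume that the descent sets of $u$ and $w$ differ, say on the left. By \eqref{eq:nested}, there is some $s\in D_L(u)\setminus D_L(w)$.

Let $M$ and $N=X^{-1}MX$ be the matrices of left multiplication by $1+s$ in $\mathcal{C}$ and in $\mathcal{A}$. By \eqref{eq:mult}, the even part of $M$ is $2E$, where $E$ is diagonal, with entry $1$ at $x$ if $s\in D_L(x)$ and $0$ otherwise. Since $X$ is even, the even part of $N$ is
\[
N^0=2X^{-1}EX .
\]
Its entries are nonnegative by (G). Taking the $(u,w)$ entry of $2EX=XN^0$ gives
\begin{equation}\label{eq:key}
2X_{u,w}=\sum_y X_{u,y}\,N^0_{y,w}.
\end{equation}
Triangularity gives $N^0_{w,w}=2E_{w,w}=0$. Moreover $X^{-1}$ is a polynomial in $X$, so $N^0_{y,w}\neq0$ implies that there is a chain from $y$ to $w$. Each nonzero term of \eqref{eq:key} therefore has $h(u,y)<h(u,w)$, and is positive by induction.
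\end{proof}

\begin{remark}
Proposition~\ref{prop:pyl}(2) is due to Jensen \cite{Jen} for $p$-canonical bases. Moving a pair along star operations until a local relation applies is also the strategy of Nguyen's classification of admissible cells \cite{Ngu}.
\end{remark}

\begin{corollary}
Let $\mathcal{A}$ be an even positive basis. Then $a_{x,w}\geq P_{x,w}(1)$ for all $x,w$, and
\[
a_{x,w}-a_{y,w}\ \geq\ P_{x,w}(1)-P_{y,w}(1)\ \geq\ 0\qquad(x\leq y\leq w).
\]
In particular, for any positive weights $\omega_{x,w}$, the basis $\mathcal{C}$ is the unique even positive basis minimizing $\sum\omega_{x,w}a_{x,w}$.
\end{corollary}

\begin{proof}
We have $a_{x,w}=\sum_uX_{u,w}P_{x,u}(1)$, with $X_{u,w}\geq0$ and $X_{w,w}=1$. For $x\leq y$ and any $u$, we have $P_{x,u}(1)\geq P_{y,u}(1)\geq0$ by \cite{BM}.
\end{proof}

\subsection{Minimality without parity}

Theorem~\ref{thm:even} has a consequence for arbitrary positive bases, because a basis below $\mathcal{C}$ is forced to be even.

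\begin{theorem}\label{thm:minimal}
If $\mathcal{A}$ is a positive basis and $\mathcal{C}\geq\mathcal{A}$, then $\mathcal{A}=\mathcal{C}$.
\end{theorem}

\begin{proof}
The hypothesis says that $Z=X^{-1}$ is nonnegative. Suppose $Z_{u,w}>0$ with $\ell(w)-\ell(u)$ odd, and choose such a pair with $\ell(u)$ maximal. As $\ell(u)<\ell(w)$, there is some $s\notin D_L(u)$, and then $s\notin D_L(w)$ by \eqref{eq:nested}.

With $M$ and $N$ as above, $NZ=ZM$, and $N_{su,u}=1$ by (U). Hence $(ZM)_{su,w}\geq Z_{u,w}>0$. So $Z_{su,y}>0$ for some $y$ with $M_{y,w}>0$. By \eqref{eq:mult}, $\ell(y)-\ell(su)$ is odd, contrary to the choice of $u$.

Thus $Z$ and $X$ are even, and $X$ is nonnegative by Theorem~\ref{thm:even}. Two nonnegative unitriangular matrices that are inverse to each other equal the identity.
\end{proof}

A least positive basis, if one exists, must therefore be $\mathcal{C}$. The rest of the paper proves the following.

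\begin{theorem}\label{thm:noleast}
For every $n\geq12$, there is a positive basis $(A_w)$ contained in $\mathbb{Z}S_n$ with $[C_u]A_w\leq-1$ for some $u,w$. Consequently $\mathbb{R}S_n$ has no least positive basis.
\end{theorem}

\section{Lifting cones of webs}\label{sec:lift}

\subsection{Webs in the Kazhdan--Lusztig basis}

Let $\alpha$ be a composition with parts in $\{1,2,3\}$. Associate to it a sequence of ends, with an upward end for each $1$, a downward end for each $2$, and none for each $3$. Let $S_\alpha$ be the web with these ends at the bottom that consists of
\begin{itemize}
\item a strand for each $1$;
\item a source with two edges to the top and one to the bottom for each $2$;
\item a source with three edges to the top for each $3$.
\end{itemize}
Let $M_\alpha$ be its reflection in a horizontal line, with arrows reversed. Let $c_\alpha$ be the Kazhdan--Lusztig element of the longest permutation in the Young subgroup of $\alpha$. Since $c_{321}=c_{s_1}c_{s_2}c_{s_1}-c_{s_1}$, the square relation gives $\bar c_\alpha=S_\alpha M_\alpha$. Put $\pi_\alpha=\prod_i[\alpha_i]!$, so that $c_\alpha^2=\pi_\alpha c_\alpha$.

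The next two results are Hecke algebra forms of known facts about webs and dual canonical bases \cite{KK,MPT}. We include proofs; the first uses the ladder technique of \cite{CKM}.

\begin{lemma}\label{lem:webpos}
Write an $n$-web as $\Gamma=\sum_{x\in\Av_n}f_x\bar c_x$. Then $f_x\in\mathbb{Z}[v^{\pm1}]$, $f_x(v)=f_x(v^{-1})$, $f_x(v)\geq0$ for real $v>0$, and
\begin{equation}\label{eq:parity}
f_x(-v)=(-1)^{\ell(x)+|\Gamma|/2}f_x(v).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\beta$ is obtained from $\alpha$ by adding two adjacent parts with sum at most $3$. Let $Y$ be the web from the ends of $\alpha$ to those of $\beta$ given by a single sink if the parts are $1,1$, and by a cap otherwise. Let $Y^*$ be its reflection. By isotopy and the bigon and loop relations,
\begin{equation}\label{eq:slices}
S_\alpha Y^*=S_\beta,\qquad M_\beta S_\alpha=\pi_\alpha Y .
\end{equation}

Fix a large $k$ and put $\kappa=(1^n,3^k)$. For a composition $\alpha$ of $n+3k$, call a web $\Delta$ \emph{good for $\alpha$} if $S_\alpha\Delta M_\kappa=\bar h$ for some $h\in c_\alpha\mathcal{H}_{n+3k}$ whose Kazhdan--Lusztig coefficients are invariant under $v\mapsto v^{-1}$ and nonnegative for $v>0$. The identity is good for $\kappa$.

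If $\Delta$ is good for $\beta$, then $Y^*\Delta$ is good for $\alpha$, with the same $h$. If $\Delta$ is good for $\alpha$, with $h=c_\alpha h'$, then $Y\Delta$ is good for $\beta$. Indeed, by \eqref{eq:slices} we may use $c_\beta h/\pi_\alpha=c_\beta h'$. The left side shows invariance and nonnegativity, and the right side shows integrality.

The passages $(3,1)\to(1,2,1)\to(1,3)$ and $(3,2)\to(2,1,2)\to(2,3)$ change a web only by an isotopy, so parts equal to $3$ may be moved freely. Now $\Gamma$ is isotopic to a stack of webs of the forms $Y$ and $Y^*$. If $k$ is at least the number of cups in this stack, it follows that $\Gamma$ is good for $\kappa$. Since
\[
S_\kappa\Gamma M_\kappa=\sum_x f_x\,\bar c_{x\times321\times\cdots\times321},
\]
and these permutations lie in $\Av_{n+3k}$, the first three assertions follow.

Finally, $v\mapsto-v$, $\Gamma\mapsto(-1)^{|\Gamma|/2}\Gamma$ respects the web relations and products. It sends $\bar c_x$ to $(-1)^{\ell(x)}\bar c_x$, by \eqref{eq:mult} and induction. This gives \eqref{eq:parity}.
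\end{proof}

\begin{proposition}\label{prop:index}
The non-elliptic $n$-webs can be indexed as $W_x$, $x\in\Av_n$, so that $W_x=\bar c_x+\sum_{y<x}f_{y,x}\bar c_y$. The web $W_x$ occurs in $\bar c_{s_{i_1}}\cdots\bar c_{s_{i_l}}$ for each reduced word of $x$. In particular $|W_x|\leq2\ell(x)$.
\end{proposition}

\begin{proof}
Such a product equals $\bar c_x$ plus terms $\bar c_y$ with $y<x$. It also equals $\sum_Wn_WW$, summed over non-elliptic webs, with $n_W\in\mathbb{N}[v^{\pm1}]$. By Lemma~\ref{lem:webpos}, no cancellation occurs when these webs are expanded. So each $W$ with $n_W\neq0$ is supported on $\{y\leq x\}$, and at least one of them involves $\bar c_x$.

Thus every $x\in\Av_n$ is the maximum of the support of some non-elliptic web. There are $|\Av_n|$ such webs, so this web $W_x$ is unique. Then $n_{W_x}\cdot[\bar c_x]W_x=1$. Both factors are Laurent polynomials that are invariant under $v\mapsto v^{-1}$ and nonnegative at $1$, so both equal $1$. The last assertion holds because the product has $2\ell(x)$ vertices.
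\end{proof}

\subsection{A criterion for positivity}

From now until the appendix, $v=1$. By Proposition~\ref{prop:index}, the real algebra of $n$-webs is $\mathbb{R}S_n/I$, where $I$ is spanned by the $C_x$ with $x\notin\Av_n$. Let $V$ be the span of the other $C_x$, and let $\lambda\colon\mathbb{R}S_n/I\to V$ be the linear section with $\lambda(\bar C_x)=C_x$.

\begin{lemma}\label{lem:criterion}
For each $x\in\Av_n$, let $U_x\in V$ be a combination of elements $C_y$ with $\ell(y)\leq\ell(x)-2$. Suppose that
\begin{enumerate}
\item $b_iU_x$ and $U_xb_i$ lie in $V$ for all $i$ and $x$;
\item the cone spanned by the elements $W_x-\bar U_x$ is stable under left and right multiplication by each $b_i$.
\end{enumerate}
Put $A_x=\lambda(W_x)-U_x$ for $x\in\Av_n$, and $A_x=C_x$ otherwise. Then $(A_x)$ is a positive basis.
\end{lemma}

\begin{proof}
Condition (U) is clear. If $x\in\Av_n$ covers $z$ in Bruhat order, then $a_{z,x}=1+[C_z]\lambda(W_x)\geq1$, which gives (C). For $x\notin\Av_n$, condition (G) holds by \eqref{eq:mult}, since $I$ is an ideal.

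For $x\in\Av_n$, decompose $b_iA_x$ along $V\oplus I$. The component in $V$ is $\lambda(b_i(W_x-\bar U_x))$, a nonnegative combination of the $A_y$ by (2). By (1), the component in $I$ equals that of $b_i\lambda(W_x)$, which is nonnegative by Lemma~\ref{lem:webpos} and \eqref{eq:mult}. Right multiplication is handled in the same way.
\end{proof}

\section{A basis from three ladders}\label{sec:ladders}

\subsection{The web}

Write $n=12+j$ with $j\geq0$. A \emph{ladder} consists of two horizontal rails carrying a word in the following pieces. A \emph{rung} $\rH$ is an edge between the rails. A \emph{bead} has two vertices, each with a free leg, and is of one of three kinds:
\begin{itemize}
\item $\bT$ has both vertices on the upper rail, with legs going up;
\item $\bB$ has both vertices on the lower rail, with legs going down;
\item $\bV$ has one vertex on each rail, with legs leading away from the ladder.
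\end{itemize}
Place the ladders
\[
\rH\bT\rH\bT\rH(\bV\rH)^j\bT\rH\bT\rH,\qquad
\rH(\bV\rH)^j,\qquad
\rH\bB\rH\bB\rH(\bV\rH)^j\bB\rH\bB\rH
\]
from top to bottom, and number the rails $1,\ldots,6$ from the top. Join the facing legs of corresponding beads $\bV$. At each end, join rail $2$ to $3$, rail $4$ to $5$, and rail $1$ to $6$. Call the result $\Theta$; see Figure~\ref{fig:theta}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.42]
\foreach \y in {0,...,5} \draw (0,\y)--(14,\y);
\foreach \x in {0,3,6,8,11,14}{\draw (\x,4)--(\x,5); \draw (\x,0)--(\x,1);}
\foreach \x in {6,8} \draw (\x,2)--(\x,3);
\foreach \x in {1,2,4,5,7,9,10,12,13}{\draw (\x,5)--(\x,6); \draw (\x,0)--(\x,-1);}
\draw (7,3)--(7,4); \draw (7,1)--(7,2);
\draw (0,4) arc (90:270:.5); \draw (0,2) arc (90:270:.5); \draw (0,5) arc (90:270:2.5);
\draw (14,4) arc (90:-90:.5); \draw (14,2) arc (90:-90:.5); \draw (14,5) arc (90:-90:2.5);
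\end{tikzpicture}
\caption{\label{fig:theta}The web $\Theta$ for $j=1$.}
\end{figure}

Every bounded face of $\Theta$ is a hexagon, so $\Theta$ is bipartite. Orient it so that the first leg on top points up. Its ends on both sides are then those of
\[
\alpha=(1,2,2,1,1^j,1,2,2,1).
\]
For a bead $\bZ$, let $\hat\bZ$ be a plain arc joining its two legs. Let $\Omega$ be obtained from $\Theta$ by erasing all rails and rungs and replacing each bead by its arc. Put
\[
W=S_\alpha\Theta M_\alpha,\qquad U=S_\alpha\Omega M_\alpha .
\]
Then $W$ is non-elliptic and $|W|=46+12j$. Also $U=S_\gamma M_\gamma=\bar C_u$, where $\gamma=(3,3,1^j,3,3)$ and $u$ is the longest element of the Young subgroup of $\gamma$. Thus $\ell(u)=12$ and $|U|=8$.

The construction rests on a mismatch between two estimates. The first is proved in Appendix~\ref{app:degree}.

\begin{proposition}\label{prop:upper}
We have $[\bar C_u]W\leq2$.
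\end{proposition}

For the second, write $\Gamma\succeq\Gamma'$ if $\Gamma-\Gamma'$ is a nonnegative combination of webs. Such an inequality remains true inside any larger diagram.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item Let $\Theta'$ be obtained by adding an edge across the two legs of a bead $\bT$. Then $\Theta'\succeq6\,\Omega'$, where $\Omega'$ is $\Omega$ with the arc of that bead reversed.
\item Consider two consecutive top legs of $\Theta$ belonging to different beads. Let $Y$ join them at a new vertex whose third edge goes to the top. Then $Y\Theta\succeq4\,Y\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\lc$ and $\rc$ for arcs joining the two rails of a ladder, and $1$ for bare rails. For any beads $\bZ,\bZ'$, one application of the bigon or square relation gives each of
\begin{gather}
\rH\rH=1+\rc\lc,\qquad \lc\rH=2\,\lc,\qquad
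\lc\bZ\rc=2\,\hat\bZ,\qquad \lc\bZ\bZ'\rc\succeq\hat\bZ\hat\bZ',\label{eq:local}\\
\lc\bZ\rH\succeq\hat\bZ\,\lc,\qquad \rH\bZ\rc\succeq\rc\,\hat\bZ .\label{eq:collapse}
\end{gather}
Repeated use of \eqref{eq:collapse} \emph{collapses} a ladder from a closed end.

(1) The new edge forms a square with the bead. One resolution detaches the arc $\hat\bT$ and leaves two consecutive rungs. Use $\rH\rH\succeq\rc\lc$ and collapse the top ladder in both directions. This joins rails $1$ and $2$ at each end, so the other two ladders now form one closed ladder. We must extract six copies of its arcs.

Suppose $j\geq1$. The closed ladder has two consecutive rungs at each of its two turns; expand both pairs by \eqref{eq:local}. The term with $\rc\lc$ at both turns consists of two ladders with closed ends. Each collapses to $\lc\bZ\rc$, so this term contributes $4$. Each of the two terms with exactly one $\rc\lc$ collapses from both ends to $\lc\bZ\bZ'\rc$, and contributes $1$.

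Suppose $j=0$. The closed ladder has three consecutive rungs, and $\rH^3=\rH+2\,\rc\lc$. The second term collapses and contributes $4$. The first is the closed ladder $(\bB\rH)^4$, whose inner rail is a square. Either resolution of this square leaves the outer rail with two chords. Each chord cuts off a square containing a bead, which we resolve so as to detach its arc. What remains is $\lc\bB\bB\rc$. So each of the two resolutions contributes $1$.

(2) Let $\bZ$ and $\bZ'$ be the two beads, from left to right. The new vertex forms a square with one vertex of each bead and the top of the rung between them. Consider the resolution that joins the new leg to rail $1$ on the left, and joins the rung to rail $1$ on the right.

The face containing $\bZ'$ is now a square. Resolve it so that the other leg of $\bZ'$ is joined to rail $2$ on the left, and an arc $\lc$ appears on the right. Collapse the top ladder from there to its right end. At that end, the middle and bottom ladders are now joined, with two consecutive rungs. Use $\rH\rH\succeq\rc\lc$ and collapse both ladders to their left ends.

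This connects rail $2$ to rail $1$ at the left end, so the top ladder begins with $\lc\rH=2\,\lc$. Collapse it up to $\bZ$. One vertex remains. It is joined to the new leg and to the other legs of $\bZ$ and $\bZ'$, so we have obtained $2\,Y\Omega$. By the mirror argument, the other resolution of the first square contributes $2\,Y\Omega$ as well.
\end{proof}

\begin{remark}
The collapse of a ring of hexagons was discovered by Khovanov and Kuperberg \cite{KK}, and generalized in Robert's theory of red graphs \cite{Rob}. For $j=0$, the web $\Theta$ consists of two such rings sharing two faces. Closely related webs, with extra legs, are used in \cite{GLTV} to produce torsion.
\end{remark}

\subsection{Enlarging the cone}

Put $D=W-3U$. For $E\subseteq\{3,n-3\}$, let $b_E=\prod_{i\in E}b_i$. Multiplying $W$ by $b_3$ or $b_{n-3}$ on either side creates one bounded face, a hexagon. Hence the sixteen webs $b_EWb_F$, for $E,F\subseteq\{3,n-3\}$, are non-elliptic, and they are visibly distinct. Let $\mathcal{K}$ be the cone spanned by the sixteen elements $b_EDb_F$ and all the other non-elliptic $n$-webs.

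\begin{lemma}\label{lem:cone}
The cone $\mathcal{K}$ is stable under left and right multiplication by each $b_i$.
\end{lemma}

\begin{proof}
The web $b_EUb_F$ has at most $16$ vertices, so its expansion involves none of the sixteen removed webs. Hence $\mathcal{K}$ contains $b_EWb_F=b_EDb_F+3b_EUb_F$, and so contains every $n$-web. By the reflection symmetry of $\Theta$, it is enough to show that $b_ib_EDb_F\in\mathcal{K}$.

If $i\in\{3,n-3\}$, this is immediate from $b_i^2=2b_i$.

If $i\in\{1,5,n-5,n-1\}$, then $b_iW=S_{\alpha'}\Theta'M_\alpha$, where $\alpha'$ is obtained by exchanging the relevant parts $1$ and $2$. Proposition~\ref{prop:lower}(1) gives $b_iW\succeq6U=3b_iU$. If $6\leq i\leq n-6$, then $b_iS_\alpha=S_{\alpha'}Y$, where $\alpha'$ is obtained by adding two parts equal to $1$. Proposition~\ref{prop:lower}(2) gives $b_iW\succeq4b_iU$. In both cases $b_iD\succeq0$, and $b_i$ commutes with $b_E$, so the product lies in $\mathcal{K}$.

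Finally let $i\in\{2,4\}$; the cases $i\in\{n-4,n-2\}$ are symmetric. We have $b_iD=2D$, which suffices when $3\notin E$. Put $T=C_{s_is_3s_i}=b_ib_3b_i-b_i$. Then
\[
b_ib_3D=D+\tfrac12\,TD .
\]
Removing a bigon gives $TS_\alpha=2S_{\alpha'}Y$, where $Y$ joins the first two downward ends and $\alpha'$ replaces their parts $2,2$ by $3,1$ or by $1,3$. Proposition~\ref{prop:lower}(2) gives $TD\succeq0$. Since $b_i$ commutes with $b_{n-3}$, this settles the case $3\in E$.
\end{proof}

\begin{lemma}\label{lem:avoid}
The element $b_EC_ub_F$ lies in $V$, and so does its product with any $b_i$ on either side.
\end{lemma}

\begin{proof}
By inversion, it suffices to multiply on the left. We first work in $S_6$, with $u_0=321654$. Let $\mathcal{B}_k$ be the set of products of an element of $S_3\times S_3$ with at most $k$ simple transpositions, placed on either side. It is a Bruhat order ideal by the subword property. By \eqref{eq:mult}, multiplication by $b_i$ carries the span of $\{C_x:x\in\mathcal{B}_k\}$ into that of $\{C_x:x\in\mathcal{B}_{k+1}\}$.

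A decreasing subsequence of length four requires four wires that cross pairwise. At least three of these pairs pass through different factors of $S_3\times S_3$, and such a pair can cross only at one of the $k$ extra letters. Hence $\mathcal{B}_2\subseteq\Av_6$.

It remains, in $S_6$, to consider $b_ib_3C_{u_0}b_3$. We have $b_3C_{u_0}=C_{s_3u_0}$, and $C_{s_3u_0}b_3$ equals $C_{426153}$ plus terms indexed by $\mathcal{B}_1$. The only terms of $b_iC_{426153}$ that can lie outside $\mathcal{B}_2$ are indexed by $436152$ and $526143$. Both are in $\Av_6$.

In $S_n$, the element $b_EC_ub_F$ is the product of two of the elements just considered, in the copies of $S_6$ on the first and last six letters. This proves the lemma unless $6\leq i\leq n-6$. In that case each term $C_z$ has $z\in(S_i\times S_{n-i})\cap\Av_n$, and $b_iC_z=C_{s_iz}$. The diagram of $s_iz$ has only one crossing between the two groups of wires, so $s_iz\in\Av_n$.
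\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noleast}]
Put $U_x=3\,b_EC_ub_F$ if $W_x=b_EWb_F$, and $U_x=0$ for every other $x\in\Av_n$. In the first case $\ell(x)\geq23$ by Proposition~\ref{prop:index}, while the terms of $U_x$ have length at most $16$. Lemmas~\ref{lem:cone} and~\ref{lem:avoid} supply the remaining hypotheses of Lemma~\ref{lem:criterion}. We obtain a positive basis, which is integral by Lemma~\ref{lem:webpos}.

If $W=W_w$, then Proposition~\ref{prop:upper} gives $[C_u]A_w\leq2-3=-1$. So $\mathcal{C}$ is not a least positive basis, and by Theorem~\ref{thm:minimal} no other basis is.
\end{proof}

\appendix

\section{The degree estimate}\label{app:degree}

We prove Proposition~\ref{prop:upper}, with $v$ again a variable. For a $j$-web $\Gamma$, let $\chi(\Gamma)$ be the coefficient of the identity in its non-elliptic expansion.

If $x\neq e$, then $W_x$ has two top ends attached to one vertex. Indeed, the product in Proposition~\ref{prop:index} has this property, and the relations preserve it. There are two consequences. First, $\bar c_sW_x=[2]W_x$ for some $s$, so $[\bar c_e]W_x=0$ and $\chi(\Gamma)=[\bar c_e]\Gamma$. Second, the value of $\chi(\Gamma)$ at $v=1$ counts the proper edge colorings of $\Gamma$ by $1,2,3$ in which every boundary edge has color $1$. This is because that count respects the three relations, equals $1$ on the identity, and vanishes on every other $W_x$.

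Let $\Theta^\circ$ be the $j$-web obtained from $\Theta$ by deleting the beads $\bT$ and $\bB$.

\begin{lemma}\label{lem:degree}
The Laurent polynomial $\chi(\Theta^\circ)$ has degree at most $9$, and its coefficient of $v^9$ is at most $1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $f=[\bar c_u]W$ and $\varphi(h)=[\bar c_u](\bar c_uh\bar c_u)$. Each $\varphi(\bar c_x)$ lies in $\mathbb{N}[v^{\pm1}]$, and $\varphi(\bar c_u)=([2][3])^8$. Removing sixteen bigons gives $M_\gamma WS_\gamma=[2]^{16}\Theta^\circ$, so $\varphi(W)=[2]^{16}\chi(\Theta^\circ)$. By Lemma~\ref{lem:webpos},
\[
0\leq[3]^8f\leq[2]^8\chi(\Theta^\circ)\qquad(v>0).
\]
By Lemma~\ref{lem:degree}, $f$ has degree at most $1$, and its coefficient of $v$ is at most $1$. As $\ell(u)+|W|/2$ is odd, \eqref{eq:parity} and the symmetry of $f$ force $f\in\{0,[2]\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
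\emph{The case $j=0$.} The ladders of $\Theta^\circ$ are $\rH^5,\rH,\rH^5$, and $\rH^5=\rH+([2]+[2]^3)\rc\lc$. The closed webs obtained with zero, one and two copies of $\rc\lc$ have values $[2]^3[3]$, $[2]^2[3]$ and $[2][3]$. Hence $\chi(\Theta^\circ)=[2][3](2[2]+[2]^3)^2$, which is monic of degree $9$.

\emph{The ends, for $j\geq1$.} Read diagrams from left to right. Let $K$ be a column of three beads $\bV$. It has legs on rails $1$ and $6$, and edges joining rail $2$ to $3$ and rail $4$ to $5$. Let $R$ be a column of three rungs. Then $\Theta^\circ=JK(RK)^{j-1}J^*$, where $J$ is the left end and $*$ denotes the mirror image. Expanding $\rH^3=\rH+[2]\rc\lc$ in the outer ladders gives
\[
J=([2]^3+2[2])\,J_0+[2]\,(J_1+J_2)+J_3 .
\]
Here $J_0$, $J_1$, $J_2$ join the rails by the arcs $12|34|56$, $12|36|45$, $14|23|56$, and $J_3$ is a hexagon emitting the six rails.

Let $Q_\Sigma$ be a path from a top leg to a bottom leg, with one vertex emitting each rail in $\Sigma$, and with the remaining rails joined by arcs in consecutive pairs. The bigon and square relations give
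\begin{gather*}
J_0K=Q_{123456},\qquad J_1K=[2]Q_{1236},\qquad J_2K=[2]Q_{1456},\\
J_3K=Q_{1236}+Q_{1456}+Q_{1256}+[2]Q_{16}.
\end{gather*}
Thus in $JK$ the coefficient of $Q_{123456}$ is monic of degree $3$, that of $Q_{1256}$ is $1$, and the others have degree at most $2$.

\emph{The case $j\geq2$.} We count the colorings of $\Gamma=Q_\Sigma R(KR)^{j-2}Q_{\Sigma'}^*$. The edges of color $1$ cover each vertex once and include all the legs. Along rail $1$, each rung lies between two legs, so it has color $1$. The same holds along rail $6$. So no edge of rails $1,2,5,6$ has color $1$, and the two inner edges of each $K$ do. This also determines the edges of color $1$ on the two paths.

The rungs between rails $3$ and $4$ are now forced to have color $1$, with one exception. Next to a copy of $Q_{1256}$, the arc $34$ may have color $1$ in place of the rung. In every case the remaining edges form at most three cycles. So if $m$ of the sets $\Sigma,\Sigma'$ equal $1256$, then $\Gamma$ has at most $8\cdot2^m$ colorings.

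A product of factors $[2]$ and $[3]$ of degree $d$ has value at least $3^{d/2}$ at $v=1$, and at least $6$ if $d=3$. For $m=0$, it follows that $\chi(\Gamma)$ has degree at most $3$, with coefficient of $v^3$ at most $1$. For $m=1$ and $m=2$, the degree is at most $5$ and $6$ respectively. After multiplying by the coefficients from $JK$, the term $\Sigma=\Sigma'=123456$ contributes at most $v^9$ in top degree. All other terms have degree at most $8$.

\emph{The case $j=1$.} A closed web with $k$ vertices and $c$ components has degree at most $k/2+2c$. This follows by induction from the relations, since resolving a square removes four vertices and adds at most one component. Closing a $1$-web $\Gamma$ gives $[3]\chi(\Gamma)$. Hence
\[
\deg\chi(\Gamma)\leq|\Gamma|/2+2(c-1),
\]
where $c$ is the number of components of the closure.

The quantity $\chi_{ab}=\chi(J_aKJ_b^*)$ is symmetric in $a,b$, and $\chi_{00}=[2]^3$. Now use the expansions of $J_aK$ above. Each component of $Q_\Sigma J_b^*$ that misses the path contains an arc of $Q_\Sigma$. Moreover $Q_{16}J_0^*$ and each $Q_\Sigma J_3^*$ are connected. For $a,b\in\{1,2\}$ we obtain
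\[
\deg\chi_{0b}\leq3,\quad \deg\chi_{ab}\leq5,\quad \deg\chi_{30}\leq4,\quad
\deg\chi_{3b}\leq6,\quad \deg\chi_{33}\leq5 .
\]
The coefficients of $J_0,J_1,J_2,J_3$ in $J$ have degrees $3,1,1,0$. So the term $\chi_{00}$ contributes a monic polynomial of degree $9$, and every other term has degree at most $7$.
\end{proof}

\end{document}
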